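\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{conj}[Theorem]{Conjecture}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\ob}[1]{\mathsf{#1}}
\newcommand{\one}{\varnothing}
\newcommand{\A}{\mathcal A}
\newcommand{\AOBC}{\mathcal{AOBC}}
\newcommand{\OBC}{\mathcal{OBC}}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\U}{\mathbf U}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\es}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\str}{str}

\begin{document}
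\title{A short proof of the cyclotomic basis conjecture of Comes and Kujawa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the basis theorem for the cyclotomic oriented
Brauer-Clifford supercategory over any commutative ring in which $2$ is
invertible. The proof exhibits a basis of the affine supercategory, part of
which spans the cyclotomic ideal. It uses neither a representation of the
cyclotomic quotient nor the basis theorem for cyclotomic Sergeev superalgebras.
A proof of the affine basis theorem is included.
\end{abstract}
\maketitle

\section{Introduction}
Comes and Kujawa conjectured a diagram basis for the cyclotomic quotients of
the degenerate affine oriented Brauer-Clifford supercategory
\cite[Conjecture~7.1]{CK}. The conjecture was proved by Brundan
\cite[\S8]{BCK} and, independently, by Gao, Rui, Song and Su \cite{GRSS}.
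Our purpose is to give a simpler proof.

We first set up the notation needed for the statement. In the whole paper,
$\kappa$ denotes a commutative ring in which $2$ is invertible.

\subsection{The affine oriented Brauer-Clifford supercategory}
Our conventions on monoidal supercategories are those of \cite{BE,BCK}. Thus
$g\circ h$, also written $gh$, is drawn with $g$ above $h$, and $g\otimes h$ is
drawn with $g$ to the left of $h$. If $|h|$ denotes the parity of $h$, the
interchange law reads
\[
(g\otimes h)\circ(g'\otimes h')=(-1)^{|h||g'|}\,gg'\otimes hh'.
\]
We write $1$ for an identity morphism whose object is clear from the context.

\begin{Defn}\cite{CK,BCK}
The $\kappa$-linear strict monoidal supercategory $\A=\AOBC_\kappa$ has as
objects the words in $\up,\down$, the empty word $\one$ being the unit. Its
morphisms are generated by an even cup $\eta:\one\to\up\down$, an even cap
$\es:\down\up\to\one$, an even crossing $s:\up\up\to\up\up$, an even
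\emph{black dot} $x:\up\to\up$ and an odd \emph{white dot} $c:\up\to\up$. The
relations are
\begin{gather}
s^2=1,\qquad (s\otimes1)(1\otimes s)(s\otimes1)=(1\otimes s)(s\otimes1)(1\otimes s),
\label{r1}\\
(1\otimes\es)(\eta\otimes1)=1_{\up},\qquad (\es\otimes1)(1\otimes\eta)=1_{\down},
\label{r2}\\
\tau:=(\es\otimes1_{\up\down})(1_{\down}\otimes s\otimes1_{\down})(1_{\down\up}\otimes\eta)
:\down\up\to\up\down\ \text{ is invertible},\label{r3}\\
c^2=1,\qquad s(c\otimes1)=(1\otimes c)s,\qquad \es(1\otimes c)\tau^{-1}\eta=0,
\label{r4}\\
xc=-cx,\qquad (x\otimes1)s-s(1\otimes x)=1-c\otimes c.\label{r5}
\end{gather}
\end{Defn}

We abbreviate $\Hom_\A(\ob a,\ob b)$ to $\A(\ob a,\ob b)$. By
\cite[Theorem~1.1]{BCNR}, the relations \eqref{r1}--\eqref{r3} present the
oriented Brauer category. This is a symmetric monoidal category in which
$\down$ is dual to $\up$, and $s,\tau$ are components of its symmetry. In
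particular, the oppositely oriented cup and cap
\[
\eta'=\tau^{-1}\eta:\one\to\down\up,\qquad \es'=\es\tau^{-1}:\up\down\to\one
\]
also satisfy the zigzag identities. For $p\in\End_\A(\up)$, the cup and the
bubble decorated by $p$ are
\[
\Gamma(p)=(1_\down\otimes p)\circ\eta',\qquad \Delta(p)=\es\circ\Gamma(p).
\]

\subsection{Dotted diagrams and their shapes}
A \emph{diagram} of type $\ob a\to\ob b$ is an expression for a morphism
$\ob a\to\ob b$ built by $\circ$ and $\otimes$ from identities, the five
generators and $\tau^{-1}$. Its picture consists of open strands, which match
the endpoints in pairs, and closed strands. The word \emph{strand} covers both
kinds. A dot $y\in\{x,c\}$ on a downward segment stands for
\[
y^*=(\es\otimes1)(1\otimes y\otimes1)(1\otimes\eta)\in\End_\A(\down).
\]

\begin{Defn}
A strand has \emph{label} $(e,k)$ if it carries $k$ black dots and its number
of white dots has parity $e\in\{0,1\}$. The \emph{shape} of a diagram consists
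of its matching of endpoints, the label of each open strand, and the multiset
of labels of the closed strands. The \emph{degree} of a diagram or a shape is
its total number of black dots. A shape is \emph{admissible} if every closed
strand has a label $(0,k)$ with $k$ odd.
\end{Defn}

The \emph{normally ordered dotted oriented Brauer-Clifford diagrams with
bubbles} of \cite[Definition~3.8]{CK} are diagrams of admissible shape whose
dots and bubbles sit in certain prescribed positions. Every admissible shape is
the shape of such a diagram, and two of them are called \emph{equivalent}
exactly when their shapes agree. The prescribed positions will play no role.

\subsection{Cyclotomic quotients and the conjecture}
Let $f(t)\in\kappa[t]$ be a monic polynomial of degree $\ell$ such that
\begin{equation}\label{parity}
f(-t)=(-1)^\ell f(t).
\end{equation}
The polynomials $t^a\prod_i(t^2-u_i)$ considered in \cite{CK,BCK,GRSS} have
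this property. Let $I$ be the left tensor ideal of $\A$ generated by $f(x)$.
Explicitly, $I(\ob a,\ob b)$ is spanned by the morphisms
\begin{equation}\label{ideal}
g\circ(1_{\ob u}\otimes f(x))\circ h,\qquad
h\in\A(\ob a,\ob u\up),\quad g\in\A(\ob u\up,\ob b),
\end{equation}
where $\ob u$ is any word. The \emph{cyclotomic quotient} is
$\OBC^f_\kappa=\A/I$. We call a shape \emph{small} if each of its strands, open
or closed, has fewer than $\ell$ black dots, and \emph{large} otherwise.

\begin{conj}\cite[Conjecture~7.1]{CK}\label{conj}
Over a field $\kappa$ of characteristic different from $2$, representatives of
the equivalence classes of normally ordered diagrams of type $\ob a\to\ob b$
and of small shape form a basis of $\Hom_{\OBC^f_\kappa}(\ob a,\ob b)$.
\end{conj}

The main theorem of \cite{GRSS} says that this holds over every commutative
ring containing $2^{-1}$. We prove it in the following form.

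\begin{Theorem}\label{main}
Let $\ob a,\ob b$ be words. For each small admissible shape of type
$\ob a\to\ob b$, choose any one diagram of that shape. The images of the chosen
diagrams form a $\kappa$-basis of $\Hom_{\OBC^f_\kappa}(\ob a,\ob b)$.
\end{Theorem}

The proof in \cite{GRSS} lets $\OBC^f_\C$ act on tensor products with parabolic
Verma supermodules for $\mathfrak q(n)$. It needs filtrations of these modules,
the eigenvalues of Sergeev's central elements and a Zariski density argument.
The proof in \cite[\S8]{BCK} starts from the basis theorem for $\A$ and compares
endomorphisms of $\up^r$ in the quotient with the cyclotomic Sergeev
superalgebra, whose basis is a further theorem, due to Brundan and Kleshchev
\cite{BK}.

We compute the ideal $I$ itself. After all endpoints are bent to the top, $I$
consists of the morphisms that factor through the single cup $\Gamma(f(x))$.
We take a basis of $\A$ made of decorated cups and bubbles, and replace $x^k$
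by $x^{k-\ell}f(x)$ on \emph{every} strand with $k\geq\ell$. The interchange
law then shows that the basis elements containing $f$ span $I$. This argument
takes place directly over $\kappa$ and never requires the lower terms of a dot
slide to be computed.

Several ingredients come from earlier work. A basis adapted to a cyclotomic
ideal is the method of \cite[\S3]{BK} for Hecke-Clifford superalgebras, where
the ideal is controlled by inductive commutation arguments. Bending all
endpoints to one side is a standard device; see for instance \cite{GRS}. The
results of Sections~2 and~3 amount to the affine basis theorem of
\cite{CK,BCK}. We reprove them so that the whole argument can be read here,
using the regular module in place of the generic Verma modules of
\cite{BCNR,BCK}. (For a rewriting approach to unoriented affine basis theorems,
see \cite{BS}.) The only results we quote are the presentation of the oriented
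Brauer category recalled above, coherence for symmetric monoidal categories with
duals, and the PBW theorem.

Section~2 treats diagrams modulo terms of lower degree. Section~3 proves linear
independence in $\A$. Section~4, which contains the new argument, proves
Theorem~\ref{main}.

\section{Diagrams modulo lower terms}
Let $\A(\ob a,\ob b)_{\leq d}$ be the span of the diagrams of degree at most
$d$; it is zero for $d<0$. This filtration is exhaustive and is compatible with
$\circ$ and $\otimes$. Let $\gr\A$ be the associated graded monoidal
supercategory.

\begin{Lemma}\label{shape}
If two diagrams of type $\ob a\to\ob b$ and degree $d$ have the same shape, then
they agree up to sign modulo $\A(\ob a,\ob b)_{\leq d-1}$.
\end{Lemma}

\begin{proof}
Let $y\in\{x,c\}$. By \eqref{r4}, \eqref{r5} and $s^2=1$, we have
\begin{equation}\label{slide}
s(y\otimes1)=(1\otimes y)s,\qquad s(1\otimes y)=(y\otimes1)s
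\end{equation}
in $\gr\A$. The zigzag identities give
\begin{equation}\label{mate}
\es(y^*\otimes1)=\es(1\otimes y),\qquad (1\otimes y^*)\eta=(y\otimes1)\eta.
\end{equation}
Substituting these into the definition of $\tau$, we obtain in $\gr\A$
\begin{equation}\label{slide2}
\tau(1\otimes y)=(y\otimes1)\tau,\qquad \tau(y^*\otimes1)=(1\otimes y^*)\tau.
\end{equation}
Thus the symmetry of the oriented Brauer category is natural with respect to
both dots. Consequently, the classes of diagrams in $\gr\A$, taken up to sign,
form an ordinary symmetric monoidal category in which $\down$ is dual to $\up$.

By the coherence theorem of Kelly and Laplaza \cite{KL}, the value of a diagram
in such a category is determined by its matching, the composite of the
endomorphisms met along each open strand, and the multiset of the composites
around the closed strands, each read from an arbitrary starting point. Since
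$c^2=1$ and $xc=-cx$, the composite on a strand with label $(e,k)$ is
$\pm c^ex^k$.
\end{proof}

\begin{Lemma}\label{bubble}
Let $e\in\{0,1\}$ and $k\geq0$. Then $\Delta(c^ex^k)=0$ in $\A$ unless $e=0$ and
$k$ is odd.
\end{Lemma}

\begin{proof}
By \eqref{mate} and \eqref{slide2}, $(y^*\otimes1)\eta'=(1\otimes y)\eta'$ in
$\gr\A$. Hence, for any monomial $p$ in $x$ and $c$,
\begin{equation}\label{cyc}
\Delta(yp)=\es(y^*\otimes1)(1\otimes p)\eta'
=(-1)^{|y||p|}\es(1\otimes p)(y^*\otimes1)\eta'=(-1)^{|y||p|}\Delta(py)
\end{equation}
in $\gr\A$. When $y=c$, the relations \eqref{slide} hold in $\A$ itself, and so
does \eqref{cyc}. Taking $p=cx^k$ gives
$\Delta(x^k)=-\Delta(cx^kc)=(-1)^{k+1}\Delta(x^k)$. So $\Delta(x^k)=0$ for even
$k$.

Taking $y=x$ and $p=cx^{k-1}$ gives $-\Delta(cx^k)=\Delta(cx^k)$ in $\gr\A$ for
$k\geq1$. Thus $\Delta(cx^k)\in\A(\one,\one)_{\leq k-1}$, and this also holds
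for $k=0$ by \eqref{r4}. Now any odd diagram of type $\one\to\one$ and degree
$d$ has a strand with a label $(1,k)$. By Lemma~\ref{shape}, it is congruent
modulo $\A(\one,\one)_{\leq d-1}$ to $\pm\Delta(cx^k)\otimes D$ for a diagram
$D$ of degree $d-k$. It is therefore a combination of odd diagrams of degree
less than $d$. By induction on $d$, the odd part of $\A(\one,\one)$ is zero. In
particular, $\Delta(cx^k)=0$.
\end{proof}

For $r\geq0$, put $H_r=\A(\one,(\down\up)^r)$. We regard an element $w$ of the
symmetric group $\Sigma_r$ as the undotted endomorphism of $(\down\up)^r$ which
fixes the letters $\down$ and permutes the letters $\up$ according to $w$. For
$m\geq r$ and $p_1,\dots,p_m\in\End_\A(\up)$, define
\begin{equation}\label{bracket}
[w;p_1,\dots,p_m]=w\circ\big(\Gamma(p_1)\otimes\cdots\otimes\Gamma(p_r)\otimes
\Delta(p_{r+1})\otimes\cdots\otimes\Delta(p_m)\big)\in H_r.
\end{equation}
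A shape of type $\one\to(\down\up)^r$ is the same thing as a datum
\begin{equation}\label{sigma}
\sigma=\big(w;(e_1,k_1),\dots,(e_m,k_m)\big),\qquad w\in\Sigma_r,\quad m\geq r,
\end{equation}
in which the last $m-r$ labels are unordered. Put
\[
D_\sigma=[w;c^{e_1}x^{k_1},\dots,c^{e_m}x^{k_m}].
\]
By Lemma~\ref{bubble}, $D_\sigma=0$ unless $\sigma$ is admissible. The order of
the bubbles does not matter, because even endomorphisms of $\one$ commute.
Lemma~\ref{shape} and induction on $d$ now give the following.

\begin{Cor}\label{span}
The $D_\sigma$ with $\sigma$ admissible of degree at most $d$ span
$(H_r)_{\leq d}$.\qed
\end{Cor}

\section{The action on $\mathfrak q(n)$-supermodules}
Let $V$ be the complex superspace with even basis vectors $v_1,\dots,v_n$ and
odd basis vectors $v_{-1},\dots,v_{-n}$. Write $|i|=|v_i|$, and let $v_i^*$ be
the dual basis and $E_{i,j}$ the matrix units. Define the odd involution $C$ by
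$Cv_i=v_{-i}$. Its supercommutant $\mfg\subset\End(V)$ is a copy of the queer
Lie superalgebra $\mathfrak q(n)$. Let $\U$ be the enveloping algebra of $\mfg$.

In the superalgebra $\End(V)\otimes\End(V)$, put $C_1=C\otimes1$ and
$C_2=1\otimes C$, and let $P=\sum_{i,j}(-1)^{|j|}E_{i,j}\otimes E_{j,i}$ be the
graded flip. Then $C_1C_2=-C_2C_1$, $PC_1=C_2P$ and $PC_2=C_1P$. So the element
\[
\Omega=(1-C_1C_2)P=P-C_1PC_1
\]
satisfies
\begin{equation}\label{omega}
C_2\Omega=(C_1+C_2)P=\Omega C_2,\qquad C_1\Omega=(C_1-C_2)P=-\Omega C_1.
\end{equation}
The first identity says that $\Omega\in\End(V)\otimes\mfg$. Hence $\Omega$ acts
on $V\otimes M$ for every $\mfg$-supermodule $M$. Up to normalization, the next
lemma is \cite[Theorem~4.4]{CK}; the operator $\Omega$ goes back to \cite{HKS}.

\begin{Lemma}\label{action}
There is a monoidal superfunctor $\Psi$ from $\AOBC_\C$ to the endofunctors of
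the supercategory of $\mfg$-supermodules, with $\up\mapsto V\otimes-$ and
$\down\mapsto V^*\otimes-$, under which $\eta,\es,s,c,x$ act by coevaluation,
evaluation, $P$, $C$, $\Omega$, respectively.
\end{Lemma}

\begin{proof}
For $g\in\mfg$, the element $g\otimes1+1\otimes g$ commutes with $P$ and
$C_1C_2$, hence with $\Omega$. So $\Omega$ is invariant under the adjoint action
of $\mfg$ on $\End(V)\otimes\mfg$. It therefore acts on $V\otimes M$ by a
$\mfg$-endomorphism, which is natural in $M$.

The relations \eqref{r1}--\eqref{r4} are clear: $\tau$ acts by the graded flip,
and $C$ has supertrace zero. The relation $xc=-cx$ is the second identity in
\eqref{omega}. On $V\otimes V\otimes M$, the morphisms $x\otimes1$ and
$1\otimes x$ act by $\Omega_{12}+\Omega_{13}$ and $\Omega_{23}$, where the
subscripts indicate tensor factors. Since
$P_{12}\Omega_{23}=\Omega_{13}P_{12}$, the morphism
$(x\otimes1)s-s(1\otimes x)$ acts by $\Omega_{12}P_{12}=1-C_1C_2$.
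\end{proof}

\begin{Prop}\label{affine}
The $D_\sigma$ with $\sigma$ admissible form a $\kappa$-basis of $H_r$.
\end{Prop}

\begin{proof}
They span by Corollary~\ref{span}. The defining relations have integer
coefficients, so $\AOBC_\kappa$ is obtained from $\AOBC_{\Z[1/2]}$ by base
change. It thus suffices to prove independence over $\Z[1/2]$, and this follows
from independence over $\C$. Suppose that $\sum a_\sigma D_\sigma=0$ is a
nontrivial relation over $\C$. Let $d$ be the largest degree of a shape $\sigma$
with $a_\sigma\neq0$, and take $n>r+d$.

By the PBW theorem \cite[Chapter~6]{Mu}, $\gr\U$ is the symmetric superalgebra
$S(\mfg)$. Given $z_1,\dots,z_n\in\C$, consider the even linear form
$\chi(g)=\sum_{i=1}^nz_ig_{i,i}$ on $\End(V)$. Its restriction to $\mfg$ extends
to a homomorphism $S(\mfg)\to\C$. Let $\chi_d$ be the composite
$\U_{\leq d}\to S^d(\mfg)\to\C$. With $Z=\sum_{i=1}^nz_iE_{i,i}$, we have
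\[
X:=(1\otimes\chi)(\Omega)=Z-CZC,\qquad\text{so that}\qquad
Xv_{\pm i}=\pm z_iv_{\pm i}\quad(1\leq i\leq n).
\]

Evaluate $\Psi$ at the left regular module $\U$. A black dot acts by $\Omega$ on
its own tensor factor and $\U$, plus terms that act as the identity on the
factor $\U$. The other generators, and $\tau^{-1}$, act as the identity on that
factor. So we have a linear map
\[
\Phi:(H_r)_{\leq d}\to(V^*\otimes V)^{\otimes r},\qquad
h\mapsto(1\otimes\chi_d)\big(\Psi(h)_\U(1)\big).
\]
It kills the diagrams of degree less than $d$. It sends a diagram of degree $d$
to its value in superspaces, computed with $x\mapsto X$ and $c\mapsto C$.

In this computation $\eta'$ becomes $\sum_i(-1)^{|i|}v_i^*\otimes v_i$. For odd
$k$, the bubble $\Delta(x^k)$ becomes $\str X^k=2\pi_k$, where
$\pi_k=z_1^k+\dots+z_n^k$. Let $\sigma$ be an admissible shape of degree $d$,
written as in \eqref{sigma}. The component of $\Phi(D_\sigma)$ whose dual factors
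are $v_1^*,\dots,v_r^*$, in this order, is
\[
\pm2^{m-r}\,z_1^{k_1}\cdots z_r^{k_r}\,\pi_{k_{r+1}}\cdots\pi_{k_m}\cdot
w\big(C^{e_1}v_1\otimes\cdots\otimes C^{e_r}v_r\big).
\]
Up to sign, the last factor is a standard basis vector of $V^{\otimes r}$, and it
determines $w,e_1,\dots,e_r$. The polynomials $z_1,\dots,z_r,\pi_1,\dots,\pi_d$
are algebraically independent, because the first $d$ power sums in
$z_{r+1},\dots,z_n$ are. Hence the displayed expressions, for distinct $\sigma$,
are linearly independent functions of $(z_1,\dots,z_n)$. Applying $\Phi$ to our
relation gives $a_\sigma=0$ for all $\sigma$ of degree $d$, a contradiction.
\end{proof}

\section{Proof of Conjecture~\ref{conj}}
We now work over $\kappa$ and determine the ideal $I$. Put
\[
F=\Gamma(f(x)):\one\to\down\up.
\]
For $h:\one\to\ob u\up$, let
$h^\flat=(1_{\ob u}\otimes\es')\circ(h\otimes1_\down):\down\to\ob u$. The zigzag
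identity for $\eta'$ and $\es'$ gives
\begin{equation}\label{flat}
h=(h^\flat\otimes1_\up)\circ\eta'.
\end{equation}

\begin{Lemma}\label{principal}
For every word $\ob b$, we have $I(\one,\ob b)=\A(\down\up,\ob b)\circ F$.
\end{Lemma}

\begin{proof}
The right side lies in $I$, since $F$ does. Conversely, by \eqref{flat} and the
interchange law, a morphism \eqref{ideal} with $\ob a=\one$ equals
\[
g\circ(1_{\ob u}\otimes f(x))\circ(h^\flat\otimes1_\up)\circ\eta'
=g\circ(h^\flat\otimes1_\up)\circ F.\qedhere
\]
\end{proof}

\begin{Defn}
Put $f_k(t)=t^k$ for $0\leq k<\ell$ and $f_k(t)=t^{k-\ell}f(t)$ for $k\geq\ell$.
For a shape $\sigma$ as in \eqref{sigma}, put
\[
\widehat D_\sigma=[w;c^{e_1}f_{k_1}(x),\dots,c^{e_m}f_{k_m}(x)]\in H_r.
\]
\end{Defn}

The polynomial $f_k$ is monic of degree $k$. By \eqref{parity}, it involves only
powers of $t$ whose exponents have the parity of $k$. So Lemma~\ref{bubble} gives
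\begin{equation}\label{vanish}
\widehat D_\sigma=0\quad\text{unless $\sigma$ is admissible.}
\end{equation}

\begin{Prop}\label{key}
The $\widehat D_\sigma$ with $\sigma$ large and admissible span
$I(\one,(\down\up)^r)$.
\end{Prop}

\begin{proof}
In view of Lemma~\ref{principal}, we construct a spanning set of
$\A(\down\up,(\down\up)^r)$ and compose it with $F$.

Let $\bar x=\Gamma(x)^\flat\in\End_\A(\down)$. This is a single strand with one
black dot, and $(\bar x\otimes1)\eta'=(1\otimes x)\eta'$ by \eqref{flat}. Hence,
for $e\in\{0,1\}$ and $j,j'\geq0$,
\begin{equation}\label{absorb}
(\bar x^{j}\otimes c^ex^{j'})\circ F=\Gamma\big(c^ex^{j+j'}f(x)\big)
=\Gamma\big(c^ef_{j+j'+\ell}(x)\big).
\end{equation}

Take a datum $\sigma$ as in \eqref{sigma}, not necessarily admissible, an index
$i$ with $k_i\geq\ell$, and $j,j'\geq0$ with $j+j'=k_i-\ell$. The $i$th tensor
factor in the expression \eqref{bracket} for $\widehat D_\sigma$ is
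$\Gamma(c^{e_i}f_{k_i}(x))$ if $i\leq r$, and
$\es\circ\Gamma(c^{e_i}f_{k_i}(x))$ if $i>r$. Replace this factor by
\[
\bar x^j\otimes c^{e_i}x^{j'}\quad\text{if $i\leq r$},\qquad
\es\circ(\bar x^j\otimes c^{e_i}x^{j'})\quad\text{if $i>r$},
\]
and call the resulting morphism $G=G(\sigma,i,j,j'):\down\up\to(\down\up)^r$.

All tensor factors of $G$ other than the $i$th have source $\one$. If $L$ and $R$
have source $\one$ and $K$ has source $\down\up$, then, $F$ being even, the
interchange law gives
\[
(L\otimes K\otimes R)\circ F
=(L\otimes K\otimes R)\circ(1_\one\otimes F\otimes1_\one)
=L\otimes(K\circ F)\otimes R.
\]
Together with \eqref{absorb}, this yields the exact identity
\begin{equation}\label{GF}
G(\sigma,i,j,j')\circ F=\widehat D_\sigma.
\end{equation}

Next we check that the morphisms $G$ span $\A(\down\up,(\down\up)^r)$. Since the
$f_k$ are monic, $G$ is the sum of a leading diagram, obtained by writing $x^k$
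for each $f_k(x)$, and terms of lower degree. Every shape of type
$\down\up\to(\down\up)^r$ is the shape of such a leading diagram. Indeed, if the
two bottom endpoints are joined to each other, take $i>r$. Otherwise the bottom
$\down$ is joined to a top $\down$, say the $i$th, and the bottom $\up$ is joined
to a top $\up$; take this $i\leq r$. In both cases the rest of the matching is
produced by a suitable $w$, and the labels of all strands, as well as the number
of closed strands, can be prescribed freely. So the $G$ span, by
Lemma~\ref{shape} and induction on the degree.

By Lemma~\ref{principal} and \eqref{GF}, $I(\one,(\down\up)^r)$ is therefore the
span of the $\widehat D_\sigma$ with $\sigma$ large. Those with $\sigma$ not
admissible are zero by \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $\ob a=\one$ and $\ob b=(\down\up)^r$. For admissible $\sigma$, let
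$B_\sigma$ be the chosen diagram if $\sigma$ is small, and let
$B_\sigma=\widehat D_\sigma$ if $\sigma$ is large. By Lemma~\ref{shape}, the
monicity of the $f_k$ and Corollary~\ref{span}, $B_\sigma$ is $\pm D_\sigma$ plus
a combination of elements $D_{\sigma'}$ with $\sigma'$ admissible of smaller
degree. By Proposition~\ref{affine}, the $B_\sigma$ form a basis of $H_r$. By
Proposition~\ref{key}, those with $\sigma$ large span $I(\one,\ob b)$. Hence the
images of the others form a basis of the quotient.

Now let $\ob a,\ob b$ be arbitrary. Let $\ob a^\vee$ be the word $\ob a$ read
backwards with all arrows reversed. Let $\eta_{\ob a}:\one\to\ob a^\vee\ob a$ and
$\es_{\ob a}:\ob a\ob a^\vee\to\one$ be the undotted nested cups and caps. The
maps
\[
g\mapsto(1_{\ob a^\vee}\otimes g)\circ\eta_{\ob a},\qquad
h\mapsto(\es_{\ob a}\otimes1_{\ob b})\circ(1_{\ob a}\otimes h)
\]
are mutually inverse isomorphisms between $\A(\ob a,\ob b)$ and
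$\A(\one,\ob a^\vee\ob b)$. Both preserve $I$, because $g$ and $h$ are tensored
only on the left. If $\ob a^\vee\ob b$ has unequal numbers of $\up$'s and
$\down$'s, there are no diagrams and the Hom-superspace is zero. Otherwise we
compose with an invertible undotted diagram $\ob a^\vee\ob b\to(\down\up)^r$ that
permutes the letters. We obtain an isomorphism $\A(\ob a,\ob b)\to H_r$ which
carries $I(\ob a,\ob b)$ onto $I(\one,(\down\up)^r)$. It sends diagrams to
diagrams and induces a bijection on shapes that preserves the labels of all open
and closed strands. So the general case follows from the first one.
\end{proof}

Choosing normally ordered diagrams in Theorem~\ref{main} gives
Conjecture~\ref{conj}, over every commutative ring in which $2$ is invertible.

\begin{rem}
A large shape may have several strands with at least $\ell$ black dots. If $f$
were inserted on only one of them at a time, different choices would give
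elements of $I$ with the same leading term. One would then have to show that
their differences impose no relation on diagrams of small shape. Inserting $f$ on
all such strands at once removes this problem: the right side of \eqref{GF} does
not depend on $i$.
\end{rem}

\end{document}
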